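\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Pb}{\boldsymbol{P}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\sf Second Order Approximations for Symmetric Statistics\\ under van Zwet's Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary symmetric statistic of $n$ i.i.d.\ observations whose linear part has a fourth moment and satisfies Cram\'er's condition. We prove a second order expansion of its distribution function with remainder $O(1/n)$. The only assumption on the nonlinear part is the one in van Zwet's Berry--Esseen theorem: a second moment of the second order differences. The order of the bound and this assumption are optimal.

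As a consequence we prove the 1997 conjecture of Bentkus, G\"otze and van Zwet that a second moment of the quadratic kernel suffices for their Edgeworth expansion. Since third differences are not needed, the theorem also covers statistics with a Bahadur type remainder. For slightly trimmed sums it gives the expansion of Gribkova and Helmers with remainder $O(1/r)$, where $r$ is the smaller of the two trimming numbers, however slowly $r$ grows.
\end{abstract}

\section{Introduction and main results}

Let $X_1,\dots,X_n$, $n\ge3$, be i.i.d.\ random variables with law $P$ on an arbitrary measurable space. We study statistics of the form
\begin{equation}\label{T}
T=L+R,\qquad L=\sum_{i=1}^n\xi(X_i),\qquad \E\xi(X_1)=0,\quad n\E\xi^2(X_1)=1,
\end{equation}
where $R$ is a symmetric function of the sample with $\E R=0$ and $\E R^2<\infty$. All of $P$, $\xi$ and $R$ may depend on $n$. Write the Hoeffding decomposition of $R$ as
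\[
R=\sum_{\emptyset\ne S\subset\{1,\dots,n\}}g_{|S|}(X_S)=\sum_{d=1}^nR^{(d)},
\]
where the kernels $g_d$ are symmetric and integrate to zero in each argument, and $R^{(d)}$ collects the terms with $|S|=d$. Put $D_iR=R-\E(R\mid X_j,\ j\ne i)$. By orthogonality,
\begin{equation}\label{diff}
\E(D_1\cdots D_jR)^2=\sum_{d\ge j}\binom dj\binom nj^{-1}\E(R^{(d)})^2 .
\end{equation}
We measure the nonlinear part by
\[
\delta^2=\delta^2(R)=\E R^2+n^2\,\E(D_1D_2R)^2,
\]
which is within absolute constant factors of $\sum_dd^2\E(R^{(d)})^2$.

In most applications $\delta^2=O(1/n)$. Van Zwet \cite{zwet} showed that this condition and a third moment of the linear part give a Berry--Esseen bound of order $n^{-1/2}$. Second order results have needed more. For $U$-statistics of degree two we refer to Bickel, G\"otze and van Zwet \cite{bi} and to Jing and Wang \cite{jw}. For general symmetric statistics, Bentkus, G\"otze and van Zwet \cite{bgz} established the one-term Edgeworth expansion with remainder $O(1/n)$. Besides Cram\'er's condition and a fourth moment of the linear part, they assume a moment of order greater than two of the quadratic kernel and the bound $\E(D_1D_2D_3T)^2=O(n^{-5})$. They conjectured that a second moment of the kernel is enough (\cite[Remark~1.3]{bgz}; see also \cite[Remark~1.2]{gh}). Bloznelis and G\"otze \cite{bg} reach the remainder $o(1/n)$ for a two-term expansion, using higher moments, fourth differences and an irreducibility condition.

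A parallel line of work treats remainders of fixed Hoeffding order without Cram\'er's condition (Alberink and Bentkus \cite{ab}; Bentkus, Jing and Zhou \cite{bjz}). Its final form is the recent theorem of Jing, Liu, Wang and Zhou \cite{jlwz}: an adjusted normal approximation has error $O(n\E|\xi|^3+\E R^2)$, with a constant depending on the order. Such a bound is never smaller than a multiple of $n^{-1/2}$.

Conditions on third differences exclude some of the most common statistics. For a trimmed mean, $D_1D_2T$ is essentially a spacing and $D_1D_2D_3T$ is a difference of two spacings, so the third difference is no smaller than the second. Gribkova and Helmers \cite{gh} approximate a slightly trimmed sum by a $U$-statistic, apply \cite{bgz} to the latter, and bound the Bahadur type remainder separately. This gives the error $O(r^{-3/4}\ln^{5/4}r)$, where $r$ is the smaller trimming number. The extra moment in \cite{bgz} leads them to assume that $r$ grows like a power of $n$.

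Here we show that van Zwet's condition on the nonlinear part is already sufficient for a second order approximation with the optimal remainder. In Section~2 we interpolate between $L$ and $T$ by statistics which are linear in the observations not yet revealed. Section~3 contains the proofs of the results stated below. The computations for trimmed sums are in Section~4, and three elementary lemmas are in the Appendix.

Let $\varphi(t)=\E e^{it\xi(X_1)}$. Our conditions involve an accuracy $0<\eps\le1$ and a constant $0<a\le 1$.

\medskip\noindent$[A_1]$\qquad $n\,\E\xi^4(X_1)\le\eps$.

\smallskip\noindent$[A_2]$\qquad $\delta^2\le\eps$.

\smallskip\noindent$[A_3]$\qquad $n\bigl(1-|\varphi(t)|^2\bigr)\ge a\min(t^2,\eps^{-1})$ \ for $|t|\le\eps^{-1}$.

\medskip\noindent
Note that $[A_1]$ implies $\eps\ge1/n$. Condition $[A_3]$ is a form of Cram\'er's condition which remains usable when only a vanishing fraction of the sample contributes to the variance, as happens for heavy tailed trimmed sums.

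Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Put $\kappa=n\E\xi^3(X_1)$ and
\begin{gather}
G_0(x)=\Phi(x)-\frac\kappa6(x^2-1)\phi(x),\notag\\
B_\tau(x)=\frac1{2\pi}\int_{-\tau}^\tau e^{-itx}\,\E\bigl(Re^{itL}\bigr)\,dt=\E\Bigl(R\,\frac{\sin\tau(L-x)}{\pi(L-x)}\Bigr).\label{B}
\end{gather}
Thus $B_\tau(x)$ is a smoothed version of $\E(R\mid L=x)$ times the density of $L$. Our main result is the following.

\begin{theorem}\label{t1}
Assume $[A_1]$--$[A_3]$. For every $\tau\in[\eps^{-1/3},\eps^{-1}]$,
\begin{equation}\label{main}
\sup_x\bigl|\Pb(T\le x)-G_0(x)+B_\tau(x)\bigr|\le C\eps,
\end{equation}
where $C$ depends only on $a$. Moreover, $\sup_x\Pb(|T-x|\le\eps)\le C\eps$.
\end{theorem}

The next theorem says exactly when the classical expansion is valid. Define
\begin{gather*}
a_1=\E(RL),\qquad a_2=\binom n2\E\bigl(R\,\xi(X_1)\xi(X_2)\bigr),\\
G(x)=G_0(x)-\bigl(a_1x+a_2(x^2-1)\bigr)\phi(x),
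\end{gather*}
and let $B^*_\tau$ be given by \eqref{B} with $R$ replaced by $R^*=\sum_{d\ge3}R^{(d)}$.

\begin{theorem}\label{t2}
Under the assumptions of Theorem~\ref{t1},
\[
\sup_x\bigl|\Pb(T\le x)-G(x)+B^*_\tau(x)\bigr|\le C\eps .
\]
Hence $G$ has accuracy $O(\eps)$ if and only if $\sup_x|B_\tau^*(x)|=O(\eps)$. In all cases
\[
\sup_x|B^*_\tau(x)|\le Cn^{3/2}\bigl(\E(D_1D_2D_3R)^2\bigr)^{1/2}.
\]
\end{theorem}

Suppose now that $L$ is the H\'ajek projection of $T$, that is, $R^{(1)}=0$. Then $a_1=0$, and $G$ is the usual one-term Edgeworth expansion (up to an immaterial factor $1-1/n$ in $a_2$). Put
\begin{gather*}
\beta_j=n^{j/2}\E|\xi(X_1)|^j,\qquad \gamma_2=n^3\E g_2^2(X_1,X_2),\qquad \Delta_j^2=n^{2j-1}\E(D_1\cdots D_jT)^2,\\
q=1-\sup\bigl\{|\varphi(t)|:\ \sqrt n/\beta_3\le|t|\le n\bigr\}.
\end{gather*}

\begin{corollary}\label{c1}
Let $R^{(1)}=0$.

$(i)$ Conditions $[A_1]$--$[A_3]$ hold with $a=1/3$ and $\eps=2(\beta_4+\Delta_2^2+q^{-1})/n$, provided that this number is at most one.

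$(ii)$ With an absolute constant $C$,
\begin{equation}\label{conj}
\sup_x\bigl|\Pb(T\le x)-G(x)\bigr|\le\frac Cn\Bigl(\beta_4+\gamma_2+\Delta_3+\frac1q\Bigr).
\end{equation}
\end{corollary}

Part $(ii)$ proves the conjecture of Bentkus, G\"otze and van Zwet. Standardizing by $(\E T^2)^{1/2}$ makes no difference, since $\E T^2=1+O(\Delta_2^2/n)$. In particular, a nondegenerate $U$-statistic of any fixed degree has a one-term expansion with remainder $O(1/n)$ if its kernel is square integrable and its first projection has a fourth moment and satisfies Cram\'er's condition.

We now show that these results are sharp. In both examples $L=n^{-1/2}\sum N_i$ with standard normal $N_i$, so that $[A_1]$ and $[A_3]$ hold with $a=1/2$ for every $\eps\in[3/n,1]$.

\pf{Example 1.1.}
(Lower bounds for $U$-statistics go back to \cite{bgzit}.) Let $X_i=(N_i,Y_i)$, where $Y_i\in\{-1,0,1\}$ is symmetric and independent of $N_i$, and $\Pb(Y_i\neq0)=\sqrt\eps/(2n)$. Take $R=\sum_{i<j}Y_iY_j$. Then $[A_2]$ holds, $B_\tau=0$, $G=G_0=\Phi$, and $\Pb(|R|=1)\ge c\eps$. Consequently
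\[
2\sup_x|\Pb(T\le x)-\Phi(x)|\ge\E e^{-L^2/2}-\E e^{-T^2/2}=2^{-1/2}\E(1-e^{-R^2/4})\ge c\eps .
\]
So the order in \eqref{main} is attained for every $\eps\in[3/n,1]$. For $4/3\le b<2$ and $\eps=n^{2-3b/2}$ we have $\E|n^{3/2}g_2|^b\le1$ and $\Delta_3=0$, while $n\eps\to\infty$. Thus $\gamma_2$ in \eqref{conj} cannot be replaced by a lower moment.

\pf{Example 1.2.}
Let $R=-L\one\{|L|\le z\}$ with $z=n^{-(1+b)/3}$ and $0\le b\le2$. Then
$\sum_dd^b\E(R^{(d)})^2\le n^bz^3=1/n$, and $T$ has an atom of order $z$ at the origin. For $b<2$ this shows that the weights $d^2$ in $\delta^2$ cannot be replaced by $d^b$, whatever continuous approximation is used. For $b=2$ it shows that no continuous approximation has error $o(1/n)$ under our conditions. The latter phenomenon was found in \cite{bgz}.

\pf{Remark 1.1.}
The term $B^*_\tau$ cannot be omitted. If $L$ is as above and $R=n^{-1/2}(L^3-3L)$, then $\delta^2=O(1/n)$ and $G=\Phi$, but $B^*_\tau(x)$ is asymptotic to $n^{-1/2}(x^3-3x)\phi(x)$.

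\medskip
We turn to trimmed sums. Let the $X_i$ be real, with quantile function $Q$ and order statistics $X_{i:n}$. For integers $k,m\ge1$ put $\al=k/n$, $\beta=m/n$, $r=\min(k,m)$ and
\[
S_n=\frac1n\sum_{i=k+1}^{n-m}X_{i:n},\qquad \mu_n=\int_\al^{1-\beta}Q(u)\,du .
\]
Let $W(u)=Q(\al\vee u\wedge(1-\beta))$, and let $\mu_W$ and $\sigma_W^2>0$ be the mean and variance of $W$ under the uniform law on $(0,1)$. We assume the following, with some constant $M$.

\medskip\noindent$[B]$\quad{\it $\al,\beta\le1/16$, and $Q$ is continuously differentiable on $[\al/2,3\al]$ and on $[1-3\beta,1-\beta/2]$. The functions
\[
y\mapsto\al^{3/2}Q'(\al y)/\sigma_W,\qquad y\mapsto\beta^{3/2}Q'(1-\beta y)/\sigma_W,\qquad 1/2\le y\le3,
\]
are bounded by $M$ and have Lipschitz constant at most $M$. At least one of them is at least $1/M$ on $[2,3]$.}

\medskip\noindent The expansion of \cite{gh} is
\[
G_n(x)=\Phi(x)-\phi(x)\Bigl(\frac{\lambda_1+3\lambda_2}{6\sqrt n}(x^2-1)+\frac{b_n}{\sigma_W}\Bigr),
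\]
where $\lambda_1=\sigma_W^{-3}\int_0^1(W(u)-\mu_W)^3du$ and
\begin{align*}
\lambda_2&=\sigma_W^{-3}\bigl[\beta^2(Q(1-\beta)-\mu_W)^2Q'(1-\beta)-\al^2(Q(\al)-\mu_W)^2Q'(\al)\bigr],\\
b_n&=\bigl[\beta(1-\beta)Q'(1-\beta)-\al(1-\al)Q'(\al)\bigr]/(2\sqrt n).
\end{align*}

\begin{theorem}\label{t3}
Under $[B]$, with $C$ depending only on $M$,
\begin{equation}\label{trim}
\sup_x\bigl|\Pb\bigl(\sqrt n\,(S_n-\mu_n)/\sigma_W\le x\bigr)-G_n(x)\bigr|\le C/r .
\end{equation}
\end{theorem}

\begin{corollary}\label{c2}
Let $r\to\infty$ and $\al\vee\beta\to0$. Suppose that outside a bounded set $X_1$ has a positive density $f$, regularly varying at $\pm\infty$ with index $-1-\gamma$, $0<\gamma<2$, and that $f(x+y)-f(x)=O(f(x)|y/x|)$ as $|x|\to\infty$, $y=o(|x|)$. Then the left side of \eqref{trim} is $O(1/r)$.
\end{corollary}

These are the assumptions of \cite[Theorem~1.5]{gh} without the growth condition on $r$, whose removal was conjectured in \cite[Remark~1.2]{gh}. The Studentized half of that conjecture is not treated here: the plug-in variance contains sample quantiles, whose second differences are too large for $[A_2]$. For fixed trimming fractions and smooth densities, expansions can also be obtained by conditioning; see Hall and Padmanabhan \cite{hp}.

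\pf{Remark 1.2.}
Several ideas in the proof have predecessors. A smoothing bandwidth that depends on the data appears in \cite{bgz}. The maximal inequality for the conditional linear part is used in \cite{jlwz}. Corrections in the form of a regression on the linear part are familiar from martingale expansions for smooth test functions (Mykland \cite{myk}). What removes the extra assumptions is the combination of three steps: we reveal one observation at a time, we let the bandwidth be a smooth function of the conditional linear part, and we bound the first order terms by the concentration function of the interpolating statistics themselves.

\section{A conditionally linear approximation}

Throughout this section $[A_1]$--$[A_3]$ are assumed. The positive constants $C,c$ depend only on $a$ and may change from line to line. We write $\|\cdot\|$ for the norm and $\langle\cdot,\cdot\rangle$ for the bilinear pairing in $L^2(P)$ or $L^2(P\times P)$. The space of centered real functions in $L^2(P)$ is denoted by $L_0^2$.

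Let $\F_s=\sigma(X_1,\dots,X_s)$, $L_s=\E(L\mid\F_s)$, $R_s=\E(R\mid\F_s)$ and $T_s=L_s+R_s$. Define the random kernels
\[
\rho_s(y)=\sum_{S\subset\{1,\dots,s\}}g_{|S|+1}(X_S,y),\qquad
\psi_s(z,y)=\sum_{S\subset\{1,\dots,s-1\}}g_{|S|+2}(X_S,z,y),
\]
for $0\le s\le n-1$ and $1\le s\le n-1$ respectively, and put $\rho_{-1}=0$. Then
\[
R_s-R_{s-1}=\rho_{s-1}(X_s),\qquad \rho_s-\rho_{s-1}=\psi_s(X_s,\cdot)\qquad(s\ge1).
\]
The kernel $\psi_s$ is $\F_{s-1}$-measurable, symmetric and centered in each argument, and $\rho_s$ is a martingale with values in $L^2_0$. By \eqref{diff},
\begin{equation}\label{mom}
\E\|\psi_s\|^2\le\delta^2/n^2,\qquad \E\|\rho_s\|^2\le\delta^2/n,\qquad \E(R_s-R_j)^2\le(s-j)\delta^2/n\quad(j\le s).
\end{equation}
The interpolating statistics are $V_{-1}=L$ and
\[
V_s=T_s+\sum_{j>s}(\xi+\rho_s)(X_j),\qquad 0\le s\le n-1 .
\]
Given $\F_s$, the statistic $V_s$ is a constant plus a sum of i.i.d.\ terms, and $V_{n-1}=T$. The increments $\eta_s=V_s-V_{s-1}$ add up to $R$ and equal
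\[
\eta_0=\sum_{j=1}^n\rho_0(X_j)=R^{(1)},\qquad \eta_s=\sum_{j>s}\psi_s(X_s,X_j)\quad(s\ge1).
\]

At step $s$ we always write $\nu=n-s$ and $p=\nu/n$. Put
\[
\theta_p(t)=\exp\{-cp\min(t^2,\eps^{-1})\},\qquad \Lambda(p)=p^{-1/2}+\eps^{-1}e^{-cp/\eps},
\]
with the above convention on $c$. Splitting the integral at $|t|=\eps^{-1/2}$, we get
\begin{equation}\label{int}
\int_{|t|\le1/\eps}(1+p|t|)\theta_p(t)\,dt\le C\Lambda(p),\qquad \Lambda(1)\le C,\qquad \frac1n\sum_{\nu=1}^n\Lambda(\nu/n)\le C .
\end{equation}
Sums of decreasing functions of $\nu/n$ will be bounded by integrals without comment.

For $\rho\in L^2_0$ define
\[
\varphi_\rho(t)=\E e^{it(\xi+\rho)(X_1)},\qquad v_{t,\rho}=e^{it(\xi+\rho)}-\varphi_\rho(t),\qquad
h(\rho)=\bigl(\eps^2+4n\eps\|\rho\|^2/a\bigr)^{1/2},
\]
and let $v_t=v_{t,0}$. The first lemma shows that Cram\'er's condition survives the perturbation $\rho$ up to the frequency $1/h(\rho)\le1/\eps$.

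\begin{lemma}\label{l1}
Let $n\|\rho\|^2\le a/4$ and $|t|\le1/h(\rho)$. For $j=0,1,2$ and every nonnegative integer $b\ge\nu/2-2$,
\[
\|v_{t,\rho}\|^j\,|\varphi_\rho(t)|^b\le C\nu^{-j/2}\theta_p(t).
\]
\end{lemma}

\pf{Proof.}
Let $z=\|v_{t,\rho}\|^2=1-|\varphi_\rho(t)|^2$. Centering is a contraction in $L^2(P)$, so $\sqrt z\ge\|v_t\|-|t|\|\rho\|$. The assumptions give $nt^2\|\rho\|^2\le\frac a4\min(t^2,\eps^{-1})$. By $[A_3]$, therefore, $nz\ge\frac a4\min(t^2,\eps^{-1})$. It remains to note that
$z^{j/2}(1-z)^{b/2}\le Cz^{j/2}e^{-\nu z/4}\le C\nu^{-j/2}e^{-\nu z/8}$. \qed

Put $\Theta_\rho(t)=\varphi_\rho(t)^{\nu-1}\,v_{t,\rho}\otimes v_{t,\rho}$. In the range of Lemma~\ref{l1} we have $\nu\|\Theta_\rho(t)\|\le C\theta_p(t)$. Since $\psi_s$ is centered in each argument, for $s\ge1$
\begin{equation}\label{cond}
\begin{split}
\E(\eta_se^{itV_{s-1}}\mid\F_{s-1})&=\nu\,e^{itT_{s-1}}\langle\psi_s,\Theta_{\rho_{s-1}}(t)\rangle,\\
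\E(\eta_se^{itL}\mid\F_{s-1})&=\nu\,e^{itL_{s-1}}\langle\psi_s,\Theta_0(t)\rangle .
\end{split}
\end{equation}
For $s=0$ and $|t|\le1/\eps$,
\begin{equation}\label{zero}
|\E\eta_0e^{itL}|=n|\varphi(t)|^{n-1}|\langle\rho_0,v_t\rangle|\le C\delta\,\theta_1(t).
\end{equation}

The next lemma does not use $[A_2]$.

\begin{lemma}\label{l2}
For $0\le\tau\le1/\eps$ and $s\ge1$,
\begin{align}
\int_{\tau\le|t|\le1/\eps}|\E\eta_se^{itL}|\,dt&\le\frac{C\delta}n\bigl(p^{-1/4}e^{-cp\tau^2}+\eps^{-1/2}e^{-cp/\eps}\bigr),\label{l2a}\\
\int_{\tau\le|t|\le1/\eps}|\E Re^{itL}|\,dt&\le C\delta\bigl((1+\tau)^{-3/2}+\eps^{1/2}\bigr).\label{l2b}
\end{align}
\end{lemma}

\pf{Proof.}
By conjugation it suffices to integrate over $I=[\tau,1/\eps]$. We have
\[
\int_I\theta_p(t)\,dt\le C\bigl(p^{-1/2}e^{-cp\tau^2}+\eps^{-1}e^{-cp/\eps}\bigr).
\]
If $p\ge1/2$, then \eqref{l2a} follows from this and from the bound $|\E\eta_se^{itL}|\le C\delta\theta_p(t)/n$, given by \eqref{cond} and \eqref{mom}.

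Let $p<1/2$. For a suitable function $z(t)$ of modulus one,
\[
\int_I|\E\eta_se^{itL}|\,dt=\E\Bigl\langle\psi_s,\int_Iz(t)\,\nu\Theta_0(t)\,e^{itL_{s-1}}dt\Bigr\rangle .
\]
Since $s>n/2$, we have $\int_{|u|\le1/\eps}|\varphi(u)|^{s-1}du\le C$. By the Cauchy--Schwarz inequality and Lemma~\ref{a2}, the right side is at most $C\delta n^{-1}(\int_I\theta_p^2)^{1/2}$. This proves \eqref{l2a}. Summing over $s$ and adding \eqref{zero} gives \eqref{l2b}. \qed

We use two smooth test functions, constructed in Lemma~\ref{a1}: an approximation $f_0$ to $\one_{(-\infty,0]}$ and a positive function $\omega$. For $f\in\{f_0,\omega\}$,
\begin{equation}\label{test}
|f_0-\one_{(-\infty,0]}|\le C\omega,\qquad(1+|y|)|f'(y)|\le C\omega(y),\qquad f'(y)=\frac1{2\pi}\int\chi(t)e^{ity}dt,
\end{equation}
where $\chi\in C^2$ vanishes outside $[-1,1]$. For $f=f_0$ we have $\chi=-1$ on $[-1/2,1/2]$. For $f=\omega$ we have $|\chi(t)|\le C|t|$. Define
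\[
u_\nu(y,\rho)=\E f\Bigl(\frac{y+\sum_{j=1}^\nu(\xi+\rho)(X_j)}{h(\rho)}\Bigr),\qquad
u'_\nu(y,\rho)\zeta=\frac d{d\lambda}u_\nu(y,\rho+\lambda\zeta)\Big|_{\lambda=0}.
\]

\begin{lemma}\label{l3}
If $\rho,\zeta\in L^2_0$ and $n\|\rho\|^2\le a/16$, then for all real $y$
\[
|u_\nu(y,\rho+\zeta)-u_\nu(y,\rho)-u'_\nu(y,\rho)\zeta|\le Cn\Lambda(p)\|\zeta\|^2 .
\]
\end{lemma}

\pf{Proof.}
Write $h_\lambda=h(\rho+\lambda\zeta)$ and $M_\lambda(t)=\chi(h_\lambda t)\,\varphi_{\rho+\lambda\zeta}(t)^\nu$. By \eqref{test},
\[
f(y/h)=f(0)+\frac1{2\pi}\int\chi(ht)\frac{e^{ity}-1}{it}\,dt .
\]
The principal value of $\int\chi(ht)\,dt/t$ does not depend on $h$. Hence
\begin{equation}\label{four}
u_\nu(y,\rho+\lambda\zeta)=\mathrm{const}+\frac1{2\pi}\,\mathrm{p.v.}\!\int e^{ity}M_\lambda(t)\frac{dt}{it}.
\end{equation}
Let $\partial$ denote differentiation in $\lambda$. Directly from the definitions, and because $\zeta$ is centered,
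\begin{gather*}
|\partial h_\lambda|\le C\sqrt{n\eps}\,\|\zeta\|,\qquad|\partial^2h_\lambda|\le Cn\|\zeta\|^2,\\
|\partial\varphi_{\rho+\lambda\zeta}|\le|t|\,\|\zeta\|\,\|v_{t,\rho+\lambda\zeta}\|,\qquad|\partial^2\varphi_{\rho+\lambda\zeta}|\le t^2\|\zeta\|^2 .
\end{gather*}
Suppose that $n\|\rho+\lambda\zeta\|^2\le a/4$. For $|t|\le1/h_\lambda$, Lemma~\ref{l1} gives
\[
|\partial^j(\varphi^\nu_{\rho+\lambda\zeta})|\le C(\sqrt\nu\,|t|\,\|\zeta\|)^j\theta_p(t),\qquad j=0,1,2 .
\]
Using $\eps|t|\le1$ and $2\sqrt{n\eps\nu}\le n\eps+\nu$, we obtain
\[
|\partial M_\lambda|\le C\sqrt n\,\|\zeta\|\,|t|\,\theta_p(t),\qquad
|\partial^2M_\lambda|\le Cn\|\zeta\|^2|t|(1+p|t|)\theta_p(t).
\]
Both derivatives vanish for $|t|>1/h_\lambda$. By \eqref{int}, the first two derivatives of \eqref{four} are therefore at most $C\sqrt n\|\zeta\|\Lambda(p)$ and $Cn\|\zeta\|^2\Lambda(p)$.

If $n\|\zeta\|^2\le a/16$, these bounds hold for all $\lambda\in[0,1]$, and Taylor's formula applies. If $n\|\zeta\|^2>a/16$, we estimate the three terms separately, using $|u_\nu|\le C$, the bound on the first derivative at $\lambda=0$, and $\Lambda\ge1$. \qed

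Let $\A_{-1}$ be the sure event, and let
\[
\A_s=\Bigl\{\max_{0\le j\le s}n\|\rho_j\|^2\le a/16\Bigr\},\qquad h_s=h(\rho_s),\qquad Z_s=(V_s-x)/h_s .
\]
By Doob's inequality and \eqref{mom},
\begin{equation}\label{doob}
\Pb(\A_{n-1}^c)\le C\delta^2\le C\eps .
\end{equation}
For $0\le s\le n-1$ and $f\in\{f_0,\omega\}$ put
\[
I_s=\E\bigl(\one_{\A_{s-1}}h_{s-1}^{-1}f'(Z_{s-1})\,\eta_s\bigr).
\]
The following lemma is the central step of the proof.

\begin{lemma}\label{l4}
Uniformly in $x$ and $0\le s\le n-1$,
\begin{gather}
\E\one_{\A_s}\omega(Z_s)\le C\eps,\label{conc}\\
\Bigl|\E\one_{\A_s}f(Z_s)-\E f\Bigl(\frac{L-x}\eps\Bigr)-\sum_{j=0}^sI_j\Bigr|\le C\eps,\label{tele}
\end{gather}
and, for $s\ge1$,
\begin{equation}\label{Is}
|I_s|\le C\delta n^{-1}\Lambda(p)^{1/2}.
\end{equation}
\end{lemma}

\pf{Proof.}
Let $\Omega=\max_{-1\le s\le n-1}\sup_x\E\one_{\A_s}\omega(Z_s)$. This is finite because $\omega$ is bounded. We first bound everything in terms of $\Omega$.

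\emph{Step 1: telescoping.} For $s\ge0$ we have $V_{s-1}=T_s+\sum_{j>s}(\xi+\rho_{s-1})(X_j)$. Hence
\[
\E(f(Z_s)-f(Z_{s-1})\mid\F_s)=u_\nu(T_s-x,\rho_s)-u_\nu(T_s-x,\rho_{s-1}).
\]
On $\A_{s-1}$ apply Lemma~\ref{l3} with $\zeta=\rho_s-\rho_{s-1}$. By \eqref{mom} and \eqref{int}, the expected remainders add up to at most
\[
Cn\Lambda(1)\|\rho_0\|^2+Cn\sum_{s\ge1}\Lambda(p)\,\delta^2/n^2\le C\eps .
\]
Differentiating under the expectation in the definition of $u_\nu$, we see that the linear term contributes $I_s-J_s$. Here $J_0=0$, and for $s\ge1$
\[
J_s=\E\bigl(\one_{\A_{s-1}}h_{s-1}^{-1}Z_{s-1}f'(Z_{s-1})\,b_s(X_s)\bigr),\qquad
b_s(z)=\frac{4n\eps}{ah_{s-1}}\langle\rho_{s-1},\psi_s(z,\cdot)\rangle .
\]
The function $b_s$ is centered, and $\|b_s\|\le C\sqrt{n\eps}\,\|\psi_s\|$. The events $\A_{s-1}\setminus\A_s$ are disjoint, so by \eqref{doob} replacing $\A_{s-1}$ by $\A_s$ costs $C\eps$ in total. Thus
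\begin{equation}\label{tele0}
\Bigl|\E\one_{\A_s}f(Z_s)-\E f(Z_{-1})-\sum_{j=0}^sI_j\Bigr|\le C\eps+\sum_{j\ge1}|J_j| .
\end{equation}

\emph{Step 2: the linear terms.} Fix $s\ge1$, work on $\A_{s-1}$, and write $\E'$ for expectation given $\F_{s-1}$ and $h=h_{s-1}$. The variable $\Xi=h^{-1}f'(Z_{s-1})$ is a symmetric function of $X_s,\dots,X_n$. Let $\bar\Xi$ be its average over the last $b=\lfloor\nu/2\rfloor$ of these variables. Then $\bar\Xi$ is a symmetric function of the other $\ell=\nu+1-b\ge\max(2,\nu/2)$ variables. The $\binom\ell2$ terms $\psi_s(X_i,X_j)$ formed from them are orthogonal and have the same covariance with $\bar\Xi$. By Bessel's inequality,
\[
|\E'\Xi\eta_s|=\nu\,|\E'\bar\Xi\,\psi_s(X_s,X_{s+1})|\le\nu\binom\ell2^{-1/2}\|\psi_s\|(\E'\bar\Xi^2)^{1/2}\le C\|\psi_s\|(\E'\bar\Xi^2)^{1/2}.
\]
We estimate $\E'\bar\Xi^2$ by the product of a uniform bound and an $L^1$ bound. By \eqref{test},
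\[
|\bar\Xi|\le H:=\frac1{2\pi}\int|\chi(ht)|\,|\varphi_{\rho_{s-1}}(t)|^b\,dt,\qquad
\E'\bar\Xi^2\le H\,\E'|\Xi|\le CHh^{-1}\E'\omega(Z_{s-1}).
\]
Lemma~\ref{l1}, \eqref{int} and $h\ge\eps$ give $H/h\le C\Lambda(p)/\eps$. For $f=\omega$, the bound $|\chi(ht)|\le Ch|t|$ gives also $H/h\le C(p^{-1}+\eps^{-2}e^{-cp/\eps})$. The Cauchy--Schwarz inequality and \eqref{mom} now yield
\begin{align}
|I_s|&\le\frac{C\delta}n\bigl(\Omega\Lambda(p)/\eps\bigr)^{1/2}&&(f=f_0\text{ or }\omega),\label{I1}\\
|I_s|&\le\frac{C\delta}n\,\Omega^{1/2}\bigl(p^{-1/2}+\eps^{-1}e^{-cp/\eps}\bigr)&&(f=\omega).\label{I2}
\end{align}
The function $yf'(y)$ is bounded by $C\omega(y)$ and has the representation in \eqref{test} with $i\chi'$ in place of $\chi$. So the same argument, with the $\ell$ orthogonal terms $b_s(X_i)$, gives
\[
|J_s|\le C\nu^{-1/2}\bigl(\E\|b_s\|^2\bigr)^{1/2}\bigl(\Omega\Lambda(p)/\eps\bigr)^{1/2}\le\frac{C\delta}n\,\Omega^{1/2}\bigl(p^{-3/4}+(\eps p)^{-1/2}e^{-cp/\eps}\bigr).
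\]
Summation over $s$ shows that $\sum|J_s|\le C\sqrt{\eps\Omega}$. For $f=\omega$, \eqref{I2} gives $\sum_{s\ge1}|I_s|\le C\sqrt{\eps\Omega}$.

\emph{Step 3: closing the estimate.} Take $f=\omega$. Since $\omega$ is integrable and its Fourier transform vanishes outside $[-1,1]$,
\[
\E\omega(Z_{-1})\le C\eps\int_{|t|\le1/\eps}|\varphi(t)|^n\,dt\le C\eps .
\]
By \eqref{zero}, $|I_0|\le C\delta\int|\chi(\eps t)|\theta_1(t)\,dt\le C\eps$. Now \eqref{tele0} gives $\Omega\le C\eps+C\sqrt{\eps\Omega}$, whence $\Omega\le C\eps$. This is \eqref{conc}. Inserting it in \eqref{tele0} and \eqref{I1} proves \eqref{tele} and \eqref{Is}. \qed

It remains to identify the terms $I_s$ when many observations are unrevealed. Put $\tau_0=\eps^{-1/2}/4$ and
\[
I_s^0=-\frac1{2\pi}\int_{-\tau_0}^{\tau_0}e^{-itx}\,\E(\eta_se^{itL})\,dt,\qquad\text{so that}\quad\sum_{s=0}^{n-1}I_s^0=-B_{\tau_0}(x).
\]

\begin{lemma}\label{l5}
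Let $f=f_0$. Then $|I_0-I_0^0|\le C\eps$, and if $s\ge1$ and $p\ge\eps^{2/3}$, then
\[
|I_s-I_s^0|\le C\eps\,n^{-1}p^{-5/6}.
\]
\end{lemma}

\pf{Proof.}
On $\A_{s-1}$ we have $h_{s-1}\tau_0\le1/2$, so $\chi(h_{s-1}t)=-1$ for $|t|\le\tau_0$. The claim for $s=0$ now follows from \eqref{zero}. Let $s\ge1$ and $\rho=\rho_{s-1}$. By \eqref{cond},
\[
I_s=\frac\nu{2\pi}\,\E\one_{\A_{s-1}}\int\chi(h_{s-1}t)\,e^{it(T_{s-1}-x)}\langle\psi_s,\Theta_\rho(t)\rangle\,dt .
\]
The frequencies $|t|>\tau_0$ contribute at most $C\delta n^{-1}\eps^{-1}e^{-cp/\eps}\le C\eps/n$, since $p/\eps\ge\eps^{-1/3}$.

For $|t|\le\tau_0$, Lemma~\ref{l1} applies on $\A_{s-1}$ to every $\lambda\rho$, $0\le\lambda\le1$. Also
\[
\|v_{t,\lambda\rho}\|\le C|t|/\sqrt n,\qquad\|\partial_\lambda v_{t,\lambda\rho}\|\le|t|\|\rho\|,\qquad|\partial_\lambda\varphi_{\lambda\rho}(t)|\le Ct^2\|\rho\|/\sqrt n .
\]
Consequently
\begin{equation}\label{Th}
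\|\Theta_0(t)\|\le C\frac{t^2}ne^{-cpt^2},\qquad
\|\Theta_\rho(t)-\Theta_0(t)\|\le C\sqrt n\,\|\rho\|\,\frac{t^2}n(1+pt^2)e^{-cpt^2}.
\end{equation}
Replace $\Theta_\rho$ by $\Theta_0$, and then omit the indicator. By \eqref{mom} and \eqref{doob}, the error is at most
\[
Cp^{-1/2}\,\E\|\psi_s\|\bigl(\sqrt n\|\rho\|+\one_{\A_{s-1}^c}\bigr)\le C\eps\,n^{-1}p^{-1/2}.
\]
Put $\mathcal H(y)=\int_{-\tau_0}^{\tau_0}e^{it(y-x)}\Theta_0(t)\,dt$. We are left with $-\frac\nu{2\pi}\E\langle\psi_s,\mathcal H(T_{s-1})\rangle$, while by \eqref{cond} $I_s^0=-\frac\nu{2\pi}\E\langle\psi_s,\mathcal H(L_{s-1})\rangle$. In view of \eqref{mom} it suffices to prove that
\begin{equation}\label{trace}
\E\|\mathcal H(T_{s-1})-\mathcal H(L_{s-1})\|^2\le C\delta^2n^{-2}p^{-11/3}.
\end{equation}
Let $\ell=\lceil np^{1/3}\rceil$ and $j=\max(s-1-\ell,0)$. By \eqref{Th}, $\|\mathcal H'\|\le Cn^{-1}p^{-2}$. So \eqref{mom} gives
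\[
\E\|\mathcal H(T_{s-1})-\mathcal H(L_{s-1}+R_j)\|^2\le Cn^{-2}p^{-4}\,\delta^2\ell/n\le C\delta^2n^{-2}p^{-11/3}.
\]
If $j=0$, then $R_j=0$ and \eqref{trace} is proved. Otherwise condition on $\F_j$ and apply Lemma~\ref{a2} to $L_{s-1}-L_j$, a sum of $\ell$ independent terms. This gives
\begin{align*}
\E\|\mathcal H(L_{s-1}+R_j)-\mathcal H(L_{s-1})\|^2
&\le\E R_j^2\int_{-\tau_0}^{\tau_0}t^2\|\Theta_0(t)\|^2dt\int_{-2\tau_0}^{2\tau_0}|\varphi(u)|^\ell\,du\\
&\le C\delta^2\,n^{-2}p^{-7/2}\,p^{-1/6},
\end{align*}
and \eqref{trace} follows. \qed

\section{Proofs}

\pf{Proof of Theorem 1.1.}
Recall that $Z_{n-1}=(T-x)/h_{n-1}$ and $h_{n-1}\ge\eps$. Since $\omega\ge c$ on $[-1,1]$, the concentration bound follows from \eqref{conc} and \eqref{doob}. The same two estimates and \eqref{test} give
\[
\Pb(T\le x)=\E\one_{\A_{n-1}}f_0(Z_{n-1})+O(\eps).
\]
By \eqref{tele}, the right side is $\E f_0((L-x)/\eps)+\sum_sI_s+O(\eps)$. By Lemma~\ref{a3}, the first term is $G_0(x)+O(\eps)$.

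The steps with $p\ge\eps^{2/3}$ contribute at most $C\eps$ to $\sum_s|I_s-I_s^0|$, by Lemma~\ref{l5}. For the other steps we use \eqref{Is}, and \eqref{l2a} with $\tau=0$:
\[
\sum_{p<\eps^{2/3}}(|I_s|+|I_s^0|)\le C\delta\int_0^{\eps^{2/3}}\bigl(p^{-1/4}+\eps^{-1/2}e^{-cp/\eps}\bigr)dp\le C\delta\eps^{1/2}\le C\eps .
\]
Hence $\sum_sI_s=-B_{\tau_0}(x)+O(\eps)$. Finally, $\tau$ and $\tau_0$ both lie in $[\eps^{-1/3}/4,\eps^{-1}]$, so $|B_\tau-B_{\tau_0}|\le C\eps$ by \eqref{l2b}. \qed

\pf{Proof of Theorem 1.2.}
For $d=1,2$,
\[
\E R^{(d)}e^{itL}=\binom nd\varphi(t)^{n-d}\langle g_d,v_t^{\otimes d}\rangle,\qquad a_d=\binom nd\langle g_d,\xi^{\otimes d}\rangle,\qquad n^d\|g_d\|^2\le\eps .
\]
We have $\|v_t\|\le|t|/\sqrt n$, and $\|v_t-it\xi\|\le t^2\sqrt{\eps/n}$ by $[A_1]$. Together with \eqref{phi2} this gives, for $|t|\le1/\eps$,
\begin{equation}\label{low}
\bigl|\E R^{(d)}e^{itL}-a_d(it)^de^{-t^2/2}\bigr|\le C\eps(1+t^{10})\theta_1(t).
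\end{equation}
By Fourier inversion, $R^{(1)}$ and $R^{(2)}$ contribute $a_1x\phi(x)+O(\eps)$ and $a_2(x^2-1)\phi(x)+O(\eps)$ to $B_\tau(x)$. The first assertion now follows from Theorem~\ref{t1}.

Applying \eqref{l2b} to $R^*$, with lower limit $0$, we get $|B^*_\tau|\le C\delta(R^*)$. By \eqref{diff},
\begin{equation}\label{third}
2\,\E(R^*)^2\le n^2\E(D_1D_2R^*)^2\le n^3\E(D_1D_2D_3R)^2,
\end{equation}
which gives the last assertion. \qed

\pf{Proof of Corollary 1.1.}
Condition $[A_1]$ is clear. Since $R^{(1)}=0$, \eqref{diff} gives $\delta^2\le\frac32\Delta_2^2/n$, which is $[A_2]$. Let $Y=\xi(X_1)-\xi(X_2)$. Then
\[
\E|Y|^3\le\E Y^2(|\xi(X_1)|+|\xi(X_2)|)\le4\beta_3n^{-3/2}.
\]
For $|t|\le\sqrt n/\beta_3$ we therefore have
\[
n(1-|\varphi(t)|^2)=n\E(1-\cos tY)\ge t^2-\tfrac23\beta_3|t|^3/\sqrt n\ge t^2/3 .
\]
For $\sqrt n/\beta_3\le|t|\le1/\eps\le n$ the left side is at least $nq\ge1/\eps$. This proves $(i)$.

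For $(ii)$, let $\eps'=2(\beta_4+\gamma_2+\Delta_3+q^{-1})/n$. If $\eps'>1$ the claim is trivial, because $|\kappa|+|a_2|\le C\sqrt{\eps'}$. Otherwise $\Delta_3\le n$, and \eqref{third} gives $\Delta_2^2\le\gamma_2+\Delta_3^2/n\le\gamma_2+\Delta_3$. So $(i)$ applies with some $\eps\le\eps'$. Theorem~\ref{t2}, in which $|B^*_\tau|\le C\Delta_3/n$, yields \eqref{conj}. \qed

\pf{Proof of Theorem 1.3.}
We use the notation and lemmas of Section~4. Outside an event of probability $Ce^{-cr}$,
\[
\sqrt n\,(S_n-\mu_n)/\sigma_W=L+R+b,\qquad b=\E(A+A'),\quad R=A+A'-b .
\]
The bound $|\xi|\le r^{-1/2}$ and Lemmas~\ref{b1} and \ref{b2} give $[A_1]$--$[A_3]$ with $\eps=C_0/r$, where $C_0\ge1$ and $a$ depend only on $M$. The numbers $\lambda_1/\sqrt n$, $\lambda_2/\sqrt n$ and $b_n/\sigma_W$ are $O(r^{-1/2})$, so we may assume that $\eps\le1$.

Take $\tau=\eps^{-1/3}\le\sqrt r$. By \eqref{low} and Lemma~\ref{b2}$(ii)$, the part $R^{(1)}$ contributes $O(1/r)$ to $B_\tau$. Lemma~\ref{b2}$(iii)$, applied at both ends, then gives
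\[
B_\tau(x)=\frac{\lambda_2}{2\sqrt n}(x^2-1)\phi(x)+O(1/r).
\]
Since $\kappa=\lambda_1/\sqrt n$, Theorem~\ref{t1} yields
\[
\Pb(L+R\le x)=\Phi(x)-\frac{\lambda_1+3\lambda_2}{6\sqrt n}(x^2-1)\phi(x)+O(1/r).
\]
By Lemma~\ref{b2}$(i)$, $b=b_n/\sigma_W+O(1/r)$. Replacing $x$ by $x-b$ and using Taylor's formula, we obtain \eqref{trim}. \qed

\pf{Proof of Corollary 1.2.}
We check $[B]$ for large $n$. By Karamata's theorem \cite{bingham}, $uQ'(u)/|Q(u)|\to1/\gamma$ as $u\to0$, and $|Q|$ varies regularly at zero with index $-1/\gamma$. The same holds at the upper end. Since $2/\gamma>1$, Karamata's theorem also gives
\[
\sigma_W^2\le\int_0^1W^2(u)\,du\le C\bigl(\al Q^2(\al)+\beta Q^2(1-\beta)\bigr).
\]
The reverse inequality, with another constant, follows from $\sigma_W^2=\frac12\iint(W(u)-W(v))^2du\,dv$ on restricting one variable to the tails and the other to $[1/4,3/4]$. These facts give the upper and lower bounds in $[B]$.

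By assumption, $\ln f$ is a Lipschitz function of $\ln|x|$ near $\pm\infty$. Also $\ln|Q(u)|$ is a Lipschitz function of $\ln u$ near zero. Hence so is $\ln Q'(u)=-\ln f(Q(u))$, and similarly at the upper end. This gives the Lipschitz bounds in $[B]$. \qed

\section{Some estimates for trimmed sums}

In this section $[B]$ is assumed, and constants depend only on $M$. Write $X_i=Q(U_i)$ with independent uniform $U_i$, and regard all statistics as functions of $U_1,\dots,U_n$. Put
\[
\xi(u)=\frac{W(u)-\mu_W}{\sigma_W\sqrt n},\qquad L=\sum_{i=1}^n\xi(U_i),\qquad N(u)=\#\{i:U_i\le u\}.
\]
The function $\xi$ is monotone, and it is constant on $(0,\al]$ and on $[1-\beta,1)$. Since $n\E\xi^2=1$, we get $|\xi(\al)|\le k^{-1/2}$, $|\xi(1-\beta)|\le m^{-1/2}$ and $|\xi|\le r^{-1/2}$.

\begin{lemma}\label{b1}
If $U$ is uniform on an interval $I$ with $(2\al,1-2\beta)\subset I\subset(0,1)$, then for all $t$
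\[
n\bigl(1-|\E e^{it\xi(U)}|\bigr)\ge c\min(t^2,r).
\]
\end{lemma}

\pf{Proof.}
By symmetry, suppose that the lower bound in $[B]$ holds at the lower end. Then $\xi'$ is of exact order $1/(\al\sqrt k)$ on $[2\al,3\al]$, so $\xi$ maps this interval onto an interval $J$ whose length is of exact order $k^{-1/2}$. For a suitable real $z$,
\[
1-|\E e^{it\xi(U)}|=\E\bigl(1-\cos(t\xi(U)-z)\bigr)\ge c\al\sqrt k\int_J(1-\cos(ty-z))\,dy\ge c\al\min(1,t^2/k).
\]
Multiply by $n$ and use $k\ge r$. \qed

Let $\ell(y)=y+(k-y)^+-(y-n+m)^+$. By Fubini's theorem,
\begin{align*}
n(S_n-\mu_n)&=\int_k^{n-m}\bigl(Q(U_{\lceil y\rceil:n})-Q(y/n)\bigr)dy=-\int_0^1\bigl(\ell(N(u))-\ell(nu)\bigr)\,dQ(u),\\
\sigma_W\sqrt n\,L&=-\int_\al^{1-\beta}(N(u)-nu)\,dQ(u).
\end{align*}
The difference of these expressions is the sum of two terms. The first is
\[
-\int_0^1\Psi_u(N(u))\,dQ(u),\qquad\Psi_u(j)=(k-j)^+-(k-j)\one\{u<\al\}.
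\]
The second is minus the same functional of the reflected sample $-X_i$, with $m$ in place of $k$.

With probability at least $1-2e^{-ck}$ we have $N(\al/2)\le k\le N(2\al)$, and then $\Psi_u(N(u))=0$ outside $[\al/2,2\al]$. On this event the first term, divided by $\sigma_W\sqrt n$, equals
\[
A=-\int_0^1\Psi_u(N(u))\,w(u)\,du,
\]
where $w=Q'/(\sigma_W\sqrt n)$ on $[\al/2,2\al]$ and $w=w(\al)$ elsewhere. By $[B]$,
\begin{equation}\label{w}
|w(u)|\le Cnk^{-3/2},\qquad|w(u)-w(\al)|\le Cnk^{-3/2}|u-\al|/\al\qquad(0<u<1).
\end{equation}
Let $A'$ be the corresponding version of the second term. Condition $[B]$ is invariant under reflection, which changes $L$ into $-L$. So the next lemma applies to $A'$ as well, with the signs of the main terms reversed.

\begin{lemma}\label{b2}
$(i)$ $\E A=-\frac12\al(1-\al)w(\al)+O(1/r)$.

$(ii)$ $\delta^2(A-\E A)\le C/r$ and $|\E(AL)|\le C/r$.

$(iii)$ If $\hat A=A-\E A-A^{(1)}$ and $t^2\le r$, then
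\[
\E\hat Ae^{itL}=-\frac n2\al^2\xi^2(\al)w(\al)\,(it)^2e^{-t^2/2}+O\bigl(r^{-1}e^{-ct^2}\bigr).
\]
\end{lemma}

\pf{Proof.}
Let $Y$ be the $k$-th order statistic of $n-1$ uniform variables, and let $\pi$ be its density. We use the standard facts
\[
\E Y=\al,\qquad\E(Y-\al)^2=\frac{\al(1-\al)}{n+1},\qquad\E(Y-\al)^4\le\frac{Ck^2}{n^4},\qquad\Pb(Y>2\al)\le Ce^{-ck}.
\]

$(i)$ The function $\E(k-N(u))^+$ has derivative $-n\Pb(Y>u)$ and vanishes at $u=1$, so it equals $n\E(Y-u)^+$. It follows that
\[
\E A=-n\,\E\int_\al^Y(Y-u)w(u)\,du .
\]
By \eqref{w}, replacing $w(u)$ by $w(\al)$ costs at most $Cn^2k^{-3/2}\al^{-1}\E|Y-\al|^3\le C/k$. This gives $(i)$.

$(ii)$ The first Hoeffding kernel of $A$ is
\[
g_1(z)=\E\int_\al^Y(\one\{z\le u\}-u)\,w(u)\,du .
\]
Hence $\|g_1\|\le Cnk^{-3/2}\E|Y-\al|(Y+\al)^{1/2}$, and so $n\|g_1\|^2\le C/k$. With $\Gamma(u)=\int_0^u\xi$ we have $\E(AL)=n\E\int_\al^Y\Gamma(u)w(u)\,du$. Because $\E Y=\al$, we may subtract $\Gamma(\al)w(\al)$ from the integrand. The difference is at most $Cr^{-1/2}nk^{-3/2}|u-\al|$ in absolute value, so $|\E(AL)|\le C(rk)^{-1/2}\le C/r$.

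If $N'(u)$ counts the points $U_3,\dots,U_n$ in $(0,u]$, then
\begin{equation}\label{DD}
D_1D_2A=-\int_0^1\one\{N'(u)=k-1\}\,(\one\{U_1\le u\}-u)(\one\{U_2\le u\}-u)\,w(u)\,du .
\end{equation}
The integral extends over the spacing $[U'_{k-1},U'_k)$ of these $n-2$ points, with $U_0'=0$. Its $L^2$ norm in $(U_1,U_2)$ is at most $Cnk^{-3/2}U'_k(U'_k-U'_{k-1})$. Therefore $n^2\E(D_1D_2A)^2\le C/k$. By \eqref{diff}, $(ii)$ follows.

$(iii)$ Now let $N'(u)$ count $U_1,\dots,U_{n-2}$. For $0\le j\le n-2$ put
\[
P_j(u)=(n-1)\,\E\bigl(\one\{N'(u)=k-1\}e^{itL_j}\bigr),\qquad\Gamma_t(u)=\int_0^uv_t(z)\,dz .
\]
Thus $P_0=\pi$. The kernel $\psi_s$ is a conditional expectation of a second difference. So \eqref{cond} and \eqref{DD} give, with $\nu=n-s$,
\begin{equation}\label{sum}
\E\hat Ae^{itL}=-\sum_{s=1}^{n-1}\frac\nu{n-1}\,\varphi(t)^{\nu-1}\int_0^1\Gamma_t^2(u)w(u)P_{s-1}(u)\,du .
\end{equation}

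Fix $j=s-1$, so that $j+\nu-1=n-2$. Condition on the indicators $\one\{U_i\le u\}$. When $N'(u)=k-1$, all but at most $k-1$ of the first $j$ variables are independent and uniform on $(u,1)$. If $u\le2\al$, Lemma~\ref{b1} applies to them. With $\vartheta(u)=Ce^{-ct^2}+\one\{u>2\al\}$ we obtain
\begin{equation}\label{P}
\begin{split}
|\varphi(t)|^{\nu-1}|P_j(u)|&\le\pi(u)\vartheta(u),\\
|\varphi(t)|^{\nu-1}|P_j(u)-e^{it\xi(u)}P_{j-1}(u)|&\le2|t|r^{-1/2}\pi(u)\vartheta(u)\qquad(j\ge1).
\end{split}
\end{equation}
For the second bound we condition on $U_j$ as well. Since $t^2\le k$, we have $\E\vartheta^2(Y)\le Ce^{-ct^2}$.

Next, split $\E e^{itL_j}$ according to which of $U_1,\dots,U_{n-1}$ is the $k$-th smallest. This gives
\[
\varphi(t)^j=\int_0^1\Bigl(\frac j{n-1}\,e^{it\xi(u)}P_{j-1}(u)+\frac{n-1-j}{n-1}\,P_j(u)\Bigr)du,
\]
where the first term is absent if $j=0$. By \eqref{P},
\begin{equation}\label{P2}
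\Bigl|\varphi(t)^{\nu-1}\int_0^1P_j(u)\,du-\varphi(t)^{n-2}\Bigr|\le C|t|r^{-1/2}e^{-ct^2}.
\end{equation}

From $|v_t|\le2|t|r^{-1/2}$ and \eqref{w} we get
\[
|\Gamma_t^2(u)w(u)-\Gamma_t^2(\al)w(\al)|\le Ct^2r^{-1}nk^{-3/2}|u^2-\al^2| .
\]
Also $\E(Y^2-\al^2)^2\le Ck^3/n^4$ and $\sum_s\nu/(n-1)=n/2$. By \eqref{P} and the Cauchy--Schwarz inequality, replacing $\Gamma_t^2(u)w(u)$ by its value at $\al$ in \eqref{sum} costs $O(r^{-1}e^{-ct^2})$.

Finally, $\Gamma_t(\al)=\al(e^{it\xi(\al)}-\varphi(t))$. Hence
\[
|\Gamma_t(\al)|\le2\al|t|k^{-1/2},\qquad|\Gamma_t(\al)-it\al\xi(\al)|\le\al t^2/k,\qquad n\al^2|w(\al)|\le C\sqrt k .
\]
These bounds, \eqref{P2}, and \eqref{phi2} with $\eps=1/r$ give $(iii)$. \qed

\section{Appendix}

We write $\hat K(t)=\int e^{ity}K(y)\,dy$. Fix a real even Schwartz function $K$ such that $\hat K=1$ on $[-1/2,1/2]$ and $\hat K=0$ outside $[-1,1]$.

\begin{lemma}\label{a1}
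The functions
\[
f_0(y)=\int_y^\infty K(z)\,dz,\qquad\omega(y)=\int\frac{K^2(z/2)}{(1+(y-z)^2)^2}\,dz
\]
have the properties stated in and after \eqref{test}, and $\omega(y)$ is of exact order $(1+|y|)^{-4}$.
\end{lemma}

\pf{Proof.}
The function $K^2(z/2)$ is nonnegative, rapidly decreasing and not identically zero. This gives the order of $\omega$ and the bound $|\omega'(y)|\le C(1+|y|)^{-5}$. The two inequalities in \eqref{test} follow. For $f_0$ we have $\chi=-\hat K$, and for $\omega$ we have $\chi(t)=it\hat\omega(t)$. The transform $\hat\omega$ vanishes outside $[-1,1]$, as does that of $K^2(z/2)$. It belongs to $C^2$ because $\int y^2\omega(y)\,dy<\infty$. \qed

\begin{lemma}\label{a2}
Let $H$ be a square integrable function on an interval $I$ of length at most $l$, with values in a Hilbert space. For every real random variable $Y$,
\[
\E\Bigl\|\int_IH(t)e^{itY}dt\Bigr\|^2\le\int_I\|H(t)\|^2dt\int_{-l}^l|\E e^{iuY}|\,du .
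\]
\end{lemma}

\pf{Proof.}
The left side is at most $\iint\|H(t)\|\,\|H(t')\|\,|\E e^{i(t-t')Y}|\,dt\,dt'$. Now use $2\|H(t)\|\|H(t')\|\le\|H(t)\|^2+\|H(t')\|^2$. \qed

The last lemma is classical. We prove it in order to have the right dependence on $\eps$.

\begin{lemma}\label{a3}
Assume $[A_1]$ and $[A_3]$. Then $|\E f_0((L-x)/\eps)-G_0(x)|\le C\eps$ for all $x$. For $|t|\le1/\eps$ and $d=0,1,2$,
\begin{equation}\label{phi2}
|\varphi(t)^{n-d}-e^{-t^2/2}|\le C\sqrt\eps\,(t^2+t^8)\theta_1(t).
\end{equation}
\end{lemma}

\pf{Proof.}
Let $z=e^{-t^2/(2n)}$. Since $|\kappa|\le\sqrt\eps$ and $1/n\le\eps$, Taylor's formula gives $n(\varphi-z)=\kappa(it)^3/6+O(\eps t^4)$. Moreover,
\[
|\varphi^n-z^n-nz^{n-1}(\varphi-z)|\le n^2|\varphi-z|^2\max(|\varphi|,z)^{n-2},\qquad 1-z\le t^2/(2n).
\]
By $[A_3]$ it follows that, for $|t|\le1/\eps$,
\begin{equation}\label{phi1}
\bigl|\varphi(t)^n-e^{-t^2/2}\bigl(1+\kappa(it)^3/6\bigr)\bigr|\le C\eps(t^4+t^8)\theta_1(t).
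\end{equation}
Together with $|1-\varphi|\le t^2/(2n)$, this gives \eqref{phi2}.

We have $\E f_0((L-x)/\eps)=\int\Pb(L\le x+\eps y)K(y)\,dy$. By Fourier inversion and \eqref{phi1}, this differs from $\int G_0(x+\eps y)K(y)\,dy$ by at most
\[
C\eps\int_{|t|\le1/\eps}(|t|^3+|t|^7)\theta_1(t)\,dt\le C\eps .
\]
Since $G_0'$ is bounded, $\int G_0(x+\eps y)K(y)\,dy=G_0(x)+O(\eps)$. \qed

\end{document}
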